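# Efficient semiparametric M-estimation with deep neural networks beyond the kernel regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The most direct way to combine inference with deep learning is to fit a finite-dimensional parameter and a deep network together, by minimizing one loss. Existing guarantees for this procedure either assume that the fitted network has a rich tangent space or keep it in the kernel regime, where its adaptivity is lost. We remove both restrictions by attaching $n^{o(1)}$ frozen units to a sparse deep ReLU network. For a general loss, the joint estimator then attains the minimax rate over hierarchical composition models, up to logarithmic factors. It is also asymptotically normal, and efficient for likelihood losses, once the nuisance function and the least favorable direction have effective smoothness above $1/2$. No sample splitting, undersmoothing or debiasing is used. In partially linear regression the nuisance function may be any square-integrable function. In that model we also locate the threshold for $\sqrt n$-consistent estimation over neural approximation classes: the larger of the two smoothness indices must reach $1/2$. Finally, we prove that the unmodified estimator can fail. For almost every width in a polynomial range, global least squares over fully connected networks is not $\sqrt n$-consistent, although its nuisance error is $o_p(n^{-1/4})$.

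## 1 Introduction

### 1.1 Literature review

A semiparametric M-estimator minimizes an empirical loss jointly over a parameter $\beta\in\mathbb R^p$ and a nuisance function $f$. For linear sieves and quadratic penalties, its efficiency is classical (Donald and Newey, 1994; Mammen and van de Geer, 1997; Shen, 1997). These results involve two functions: the true nuisance $f_0$ and the least favorable direction $h$. They typically require both to have more than $d/2$ derivatives, where $d$ is the dimension of the covariate.

Deep networks are attractive because they can escape this dependence on $d$. On hierarchical composition models, their squared error is $n^{-2\gamma/(2\gamma+1)}$ up to logarithms, where the effective smoothness $\gamma$ depends only on the components (Schmidt-Hieber, 2020; Kohler and Langer, 2021). A sparsity penalty makes this rate adaptive (Ohn and Kim, 2022). Networks have therefore been used inside many semiparametric procedures (Zhong, Mueller and Wang, 2022; Zhong and Wang, 2024; Chen et al., 2024).

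Yan, Chen and Yao (2025) pointed out that the normality arguments for such procedures presuppose a rich tangent space at the fitted network. They proved normality without that assumption for very wide networks trained by gradient flow. Their networks behave like a kernel method, so the requirement of more than $d/2$ derivatives returns.

A second line of work estimates $h$ or balancing weights separately and then debiases. Let $\gamma_f$ and $\gamma_h$ be the effective smoothness of $f_0$ and $h$ in partially linear regression. With network learners, double machine learning (Chernozhukov et al., 2018) is guaranteed to be $\sqrt n$-consistent when $\gamma_f\gamma_h>1/4$. Gu et al. (2026) and Gu (2026) improved the error bound, and Hu and Simchi-Levi (2026) showed that the improved bound is optimal for a given pair of black-box learners. Optimizing the network sizes in that bound gives the condition $\gamma_{\max}(1+2\gamma_{\min})>1$.

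### 1.2 Challenges and main contributions

Let $\hat r$ be the derivative of the loss with respect to $f$ at the fit. Asymptotic normality rests on the score equation
$$\mathbb P_n\hat r h=o_p(n^{-1/2}).$$
Stationarity gives this equation only for directions in the tangent space of the fitted network, and that space can collapse. Yan, Chen and Yao (2025) left open whether deep neural M-estimators are $\sqrt n$-consistent nonetheless. We study the question in the following form.

> *Is a jointly fitted deep network $\sqrt n$-consistent when nothing is assumed about its tangent space? If not, can it be made efficient without giving up its adaptivity?*

Our approach replaces infinitesimal perturbations by finite ones. Suppose that inserting a subnetwork $w$ with $k$ parameters cannot lower the loss by more than $\mu k$. Then $|\mathbb P_n\hat rw|\lesssim\|w\|_\infty\sqrt{\mu k}$. For a well-tuned network, the price $\mu$ is $1/n$ up to logarithms.

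Now write $h$ as a telescoping sum of networks of sizes $N=2,4,8,\dots$. The term of size $N$ contributes about $N^{1/2-\gamma_h}/\sqrt n$ to the score. For $\gamma_h>1/2$ the series converges, so only its first terms obstruct efficiency. A few frozen units with free output weights remove them.

The main results are as follows.

- **Efficiency with adaptivity (Theorem 3.1).** With the frozen units, the joint estimator is rate optimal up to logarithms and has the efficient expansion whenever $\gamma_f,\gamma_h>1/2$. Without them, it is $\sqrt n$-consistent up to a logarithmic factor.

- **Failure of the unmodified estimator (Theorem 3.2).** Exact minimization over deep fully connected networks can miss the $\sqrt n$ rate by a power of $n$, under conditions for which splines are efficient. Thus the tangent space assumption cannot simply be deleted.

- **The threshold in regression (Theorems 4.1 and 4.2).** With independent errors, $\gamma_{\max}>1/2$ suffices for efficient estimation, while $\gamma_{\max}<1/2$ rules out $\sqrt n$-consistency. For example, when $\gamma_{\min}=0.1$, the two earlier conditions require $\gamma_{\max}>2.5$ and $\gamma_{\max}>0.83$. The black-box lower bounds are not contradicted, because we use approximability at all network sizes simultaneously.

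Several ingredients have precedents. Leaving coarse scales unpenalized is how Giné and Nickl (2009) give wavelet thresholding the plug-in property of Bickel and Ritov (2003). Qiu, Luedtke and Carone (2021) combine machine learning with sieves for a similar purpose. Bradic et al. (2019) found the threshold $\max>1/2$ for debiased estimators in approximately sparse linear models, and Theorem 4.2 carries a lower bound of that type over to networks. Our insertion inequality resembles the moment constraint that Gu et al. (2026) impose on debiasing weights. Here it holds automatically for the residuals, at every size. The argument for Theorem 3.2(2) appears to be new.

Unlike Yan, Chen and Yao (2025), we analyze minimizers of the objective. We do not claim that gradient descent finds them.

### 1.3 Notations and organization

We write $P$ for expectation and $\mathbb P_n$ for the sample average. Their $L^2$ norms are $\|\cdot\|$ and $\|\cdot\|_n$, and $|\cdot|$ is the Euclidean norm. The symbols $\lesssim$, $C$ and $c$ refer to constants that do not depend on $n$. "With high probability" means with probability tending to one.

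The dimensions $p,d$ and the constants in the assumptions are fixed, but the distribution may otherwise change with $n$. Hence all $O_p$ and $o_p$ statements are uniform. Limit laws refer to a fixed distribution. Estimators are assumed measurable, and $n$ is assumed large.

Section 2 defines the estimators, Section 3 gives the general theory, and Section 4 treats regression and classification. The proofs are in the Supplementary Material that follows.

## 2 Semiparametric M-estimation with neural networks

### 2.1 Deep networks, frozen units and function classes

Let $\sigma(a)=\max(a,0)$. A network with $L$ hidden layers is a function
$$g=\mathcal L_L\circ\sigma\circ\mathcal L_{L-1}\circ\cdots\circ\sigma\circ\mathcal L_0$$
on $[0,1]^d$, where the $\mathcal L_i$ are affine maps. Fix $L=\lceil\log^2n\rceil$, and restrict neither the width nor the magnitude of the weights.

Let $\mathcal N(k)$ be the set of such functions with at most $k$ nonzero weights and biases, and let $|g|_0=\min\{k:g\in\mathcal N(k)\}$. The class $\mathcal N(k)$ is closed under scalar multiplication. Placing two networks side by side shows that
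$$\mathcal N(k)+\mathcal N(k')\subset\mathcal N(k+k').$$

Let $K=\lceil\exp(\sqrt{\log n})\rceil$. For $j\in\{0,\dots,K\}^d$, the *frozen units* are
$$\phi_j(x)=\sigma\Big(1-\sigma\big(\max_i(Kx_i-j_i)\big)-\sigma\big(\max_i(j_i-Kx_i)\big)\Big).$$
Each is a ReLU network of bounded size. Their span $V$ has dimension $J\le(K+1)^d=n^{o(1)}$.

The value $\phi_j(x)$ is the length of $\{t\in[0,1):\lfloor Kx_i+t\rfloor=j_i\text{ for all }i\}$. Hence the $\phi_j$ are nonnegative and sum to one, and $\phi_j(x)=0$ unless $|Kx-j|_\infty<1$.

**Definition 2.1.** The class $\mathcal A^\gamma=\mathcal A^\gamma(M,\alpha)$, with $0<\alpha\le1$, consists of the functions $F$ on $[0,1]^d$ with the following properties.

1. $\|F\|_\infty\le M$ and $|F(x)-F(x')|\le M|x-x'|_\infty^\alpha$.
2. For each integer $N\ge2$, some ReLU network with at most $M\log N$ hidden layers and $MN\log N$ nonzero parameters is within $MN^{-\gamma}$ of $F$ in sup norm.

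For suitable $M$ and $\alpha$, the class $\mathcal A^\gamma$ contains the following families.

- Compositions $F_q\circ\cdots\circ F_0$ in which each coordinate of $F_i$ is $s_i$-Hölder and depends on $t_i$ variables. Here $\gamma=\min_i t_i^{-1}s_i\prod_{l>i}\min(s_l,1)$ (Schmidt-Hieber, 2020, Theorem 5 and Lemma 3).
- Balls of the Sobolev space $\mathcal W^{s,2}$ with $s>d/2$, which is the setting of Yan, Chen and Yao (2025). Here $\gamma=s/d$ (Suzuki, 2019, Proposition 1).

A shallower network can be padded to depth $L$ by carrying $\sigma(y)$ and $\sigma(-y)$, where $y$ is its output. So every $F\in\mathcal A^\gamma$ has approximants satisfying
$$F_N\in\mathcal N(N\log^3n),\qquad\|F-F_N\|_\infty\le MN^{-\gamma},\qquad2\le N\le n.\tag{1}$$

### 2.2 Semiparametric neural M-estimation

We observe $n$ independent copies of $(Y,Z,X)$, with $Z\in\mathbb R^p$ and $X\in[0,1]^d$. The distribution of $X$ is arbitrary. The loss is $\ell_{\beta,f}=\ell(Z^T\beta,f(X),Y)$, and the target $(\beta_0,f_0)$ minimizes $P\ell_{\beta,f}$.

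Let $T_B$ denote truncation to $[-B,B]$. Both estimators below range over $\beta$ in a set $\mathcal B$ and over functions $f=T_B(g+v)$, where $g$ is a network and $v\in V$. Minimization is always understood to within $n^{-2}$.

The *penalized estimator* minimizes
$$\mathbb P_n\ell_{\beta,T_B(g+v)}+\lambda|g|_0,\qquad\lambda=\frac{\log^6n}{n}.\tag{2}$$
It uses no knowledge of the smoothness or structure of $f_0$ and $h$.

The *constrained estimator* is the sparse sieve estimator common in the literature, with the frozen units added. It minimizes $\mathbb P_n\ell_{\beta,T_B(g+v)}$ subject to $|g|_0\le S$. The size $S$ is drawn uniformly from $\{S_0+1,\dots,2S_0\}$, independently of the data, where
$$S_0=\big\lceil\lceil n^{1/(2\gamma_f+1)}\rceil\log^3n\big\rceil.$$
Statements about this estimator thus hold for all but a vanishing fraction of the sizes in that range.

## 3 Statistical theory of neural M-estimation

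### 3.1 Efficiency and adaptivity

Write $\ell_0=\ell_{\beta_0,f_0}$ and $\delta(\beta,f)^2=|\beta-\beta_0|^2+\|f-f_0\|^2$.

**Assumption 1 (Regularity).**

1. $|Z|\le M$ and $\|f_0\|_\infty\le B-2$. The set $\mathcal B$ is fixed, convex and compact, and contains the ball of radius $1/M$ around $\beta_0$.
2. The loss $\ell(u_1,u_2,y)$ is nonnegative, and its gradient $\nabla\ell=(\ell_1,\ell_2)$ in $(u_1,u_2)$ is $M$-Lipschitz.
3. $P\ell_0\le M$ and $E[\exp(|\nabla\ell_0|/M)\mid Z,X]\le2$.
4. The conditional risk $R(u_1,u_2)=E[\ell(u_1,u_2,Y)\mid Z,X]$ has an $M$-Lipschitz Hessian.

**Assumption 2 (Margin).** $P(\ell_{\beta,f}-\ell_0)\ge\delta(\beta,f)^2/M$ whenever $\beta\in\mathcal B$ and $\|f\|_\infty\le B$.

Let $R_{ij}$ be the second derivatives of $R$ at the truth. Define the least favorable direction, the efficient score and the matrix $A$ by
$$h(X)=\frac{E[ZR_{12}\mid X]}{E[R_{22}\mid X]},\qquad\tilde S_{\beta,f}=Z\ell_1-h(X)\ell_2,\qquad A=P\{(ZR_{11}-hR_{12})Z^T\}.$$
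Write $\tilde S_0=\tilde S_{\beta_0,f_0}$.

**Assumption 3 (Smoothness).** $f_0\in\mathcal A^{\gamma_f}$ and every coordinate of $h$ lies in $\mathcal A^{\gamma_h}$, where $\gamma_f,\gamma_h>1/2$.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold, and let $(\hat\beta,\hat f)$ be either the penalized or the constrained estimator.*

*(1) If $f_0\in\mathcal A^{\gamma_f}$ with $\gamma_f>0$, then*
$$\delta(\hat\beta,\hat f)^2=O_p\big(n^{-2\gamma_f/(2\gamma_f+1)}\log^9n\big).$$

*(2) Under Assumption 3,*
$$\sqrt n(\hat\beta-\beta_0)=-A^{-1}\sqrt n\,\mathbb P_n\tilde S_0+o_p(1)\ \xrightarrow{d}\ N\big(0,\ A^{-1}P(\tilde S_0\tilde S_0^T)A^{-1}\big).$$

*(3) If the frozen units are omitted, so that $V=\{0\}$, then (1) still holds. Under Assumption 3, $|\hat\beta-\beta_0|=O_p(n^{-1/2}\log^5n)$.*

The rate in (1) is minimax for composition models up to the logarithmic factor (Schmidt-Hieber, 2020, Theorem 3). When $\ell$ is a negative log-likelihood, the variance in (2) is the information bound $A^{-1}$.

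The frozen units do not restore the tangent space assumption. They approximate $h$ only to within $K^{-\alpha}=n^{-o(1)}$. The classical argument would need the product of this error and $\|\hat f-f_0\|$ to be $o(n^{-1/2})$.

**Remark 3.1.** Global optimality is not essential for (2). The proof uses only two properties of the penalized fit. Its objective value must be within $n^{-1/2}/\log^2n$ of the infimum. Also, changing $\beta$ and $v$ and inserting one more subnetwork must not improve it, in the sense of (S4) below. Any fit with the first property acquires the second after finitely many such improvements, since each lowers the objective by at least $n^{-2}$.

### 3.2 Failure without the frozen units

Consider the model
$$Y=\beta_0Z+f_0(X)+\varepsilon,\qquad Z=h(X)+\eta,\qquad\beta_0=0.\tag{3}$$
Here $X$ is uniform on $[0,1]^d$, $\eta$ is a random sign, $\varepsilon\sim N(0,1)$, and the three are independent. Use the squared loss, $\mathcal B=[-1,1]$ and $B\ge3$.

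Fix a depth between $1$ and $n^{o(1)}$. Let $\mathcal D_m$ be the class of functions $T_Bg$, where $g$ is a fully connected network of that depth and of width $m$, with unrestricted weights.

**Theorem 3.2.** *(1) Let $h(x)=x_1$ and $f_0=\sqrt\lambda\,h/2$. The penalized estimator with $V=\{0\}$ satisfies $\hat\beta-\beta_0=\sqrt\lambda/8+O_p(n^{-1/2})$.*

*(2) Let $s\ge3/2$ and*
$$\frac1{4s}<\nu<\frac2{6s+1}.$$
*There is $c>0$ such that the following holds for all but an $o(1)$ fraction of the widths $m\in[n^{\nu/2},2n^{\nu/2}]$. There are functions $f_0,h$ of $x_1$, depending on $n$ and $m$ and lying in the unit ball of $C^s[0,1]$, for which the least squares estimator over $\mathcal B\times\mathcal D_m$ satisfies, with high probability,*
$$\|\hat f-f_0\|\le n^{-1/4-c}\qquad\text{and}\qquad\hat\beta-\beta_0\ge n^{-1/2+c}.$$

Part (1) is the familiar effect of model selection (Leeb and Pötscher, 2005). It shows that Theorem 3.1(2) is false without the frozen units.

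Part (2) involves no penalty and no optimization failure. At depth of order $\log n$, these networks approximate every function in the ball to within $O(m^{-2s})=o(n^{-1/4})$ (Kohler and Langer, 2021, Theorem 2). So the usual rate conditions hold, and a spline sieve with $n^\nu$ coefficients is efficient (Donald and Newey, 1994). The network fails because it spends its capacity on narrow features of $f_0$ and neglects broad, shallow features correlated with $h$.

The widths in part (2) are below the rate-optimal width. For constrained sparse networks of rate-optimal size without frozen units, we do not know whether the logarithmic factor in Theorem 3.1(3) is needed.

## 4 Examples

### 4.1 Regression

Consider $Y=Z^T\beta_0+f_0(X)+\varepsilon$ with the squared loss. Then $h=E[Z\mid X]$. Put $\eta=Z-h(X)$ and $\Gamma=P\eta\eta^T$. In this model, smoothness of a single nuisance function is enough.

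**Assumption 4.**

1. $E[e^{t^T\eta}\mid X]\le e^{M|t|^2}$ for all $t$, and $\Gamma\succeq I/M$.
2. The error $\varepsilon$ is independent of $(Z,X)$ and satisfies $Ee^{t\varepsilon}\le e^{Mt^2}$. It has a positive density $p_\varepsilon$ with $\int p_\varepsilon(y+t)^2/p_\varepsilon(y)\,dy\le e^{Mt^2}$ for all $t$.
3. The function $f_0$ and each coordinate of $h$ have $L^2$ norm at most $M$, and their $L^2$ distances to $\mathcal N(\sqrt n)$ tend to zero.

Condition 2 covers Gaussian errors. Condition 3 holds for any fixed square-integrable functions, by the density of networks in $L^2$. It also holds uniformly over $\mathcal A^\gamma$ for every $\gamma>0$.

In this subsection, $\hat\beta$ is the penalized estimator (2) with $\mathcal B=\mathbb R^p$ and no truncation. We also use an estimator of the type of Robins, Mark and Newey (1992). Fit each coordinate of $Z$ on $X$ by minimizing $\|Z_j-g-v\|_n^2+\lambda|g|_0$, and call the result $\hat h$. Let $\tilde\beta$ solve
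$$\mathbb P_n(Z-\hat h)(Y-Z^T\tilde\beta)=0.$$

**Theorem 4.1.** *Let Assumption 4 hold and let $\gamma>1/2$.*

*(1) If the coordinates of $h$ lie in $\mathcal A^\gamma$, then, with no smoothness assumption on $f_0$,*
$$\sqrt n(\hat\beta-\beta_0)=\Gamma^{-1}\sqrt n\,\mathbb P_n\eta\varepsilon+o_p(1)\ \xrightarrow{d}\ N(0,E\varepsilon^2\,\Gamma^{-1}).$$

*(2) If $f_0\in\mathcal A^\gamma$, then $\tilde\beta$ has the same expansion, with no smoothness assumption on $h$.*

For Gaussian errors this variance is the efficiency bound. The next result shows that $1/2$ cannot be lowered, for any estimator.

**Theorem 4.2.** *For each $\gamma\in(0,1/2)$ there are $M$ and $\alpha$ such that*
$$\liminf_{n\to\infty}\ \inf_{\check\beta}\ \sup\ \Pr\Big(|\check\beta-\beta_0|\ge\frac{n^{-2\gamma/(2\gamma+1)}}{4\log^2n}\Big)\ge\frac12.$$
*The infimum is over all estimators. The supremum is over the models with $p=1$ that satisfy Assumption 4 and have $f_0,h\in\mathcal A^\gamma(M,\alpha)$.*

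The classes $\mathcal A^\gamma$ are nested. So over these classes, uniform $\sqrt n$-consistency is attainable if $\max(\gamma_f,\gamma_h)>1/2$ and impossible in general if $\max(\gamma_f,\gamma_h)<1/2$.

### 4.2 Classification

Let $Y\in\{0,1\}$ with $\Pr(Y=1\mid Z,X)=\pi(Z^T\beta_0+f_0(X))$, where $\pi$ is the logistic or probit link. Take the negative log-likelihood as the loss. Let $W=\pi'^2/\{\pi(1-\pi)\}$, evaluated at the truth. Then $h=E[WZ\mid X]/E[W\mid X]$.

**Corollary 4.3.** *Suppose that Assumption 1(1) and Assumption 3 hold and that $E\operatorname{Var}(Z\mid X)\succeq I/M$. Then both estimators attain the rate of Theorem 3.1(1), and*
$$\sqrt n(\hat\beta-\beta_0)\xrightarrow{d}N\big(0,\ [P\{W(Z-h)(Z-h)^T\}]^{-1}\big).$$

*Proof.* The loss has bounded second and third derivatives, and its gradient at the truth is bounded. This gives Assumption 1. The loss is strongly convex on bounded intervals, and
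$$\|Z^Tu+\Delta(X)\|^2=u^TE\operatorname{Var}(Z\mid X)\,u+\|E[Z\mid X]^Tu+\Delta\|^2\gtrsim|u|^2+\|\Delta\|^2.$$
This gives Assumption 2. Finally, $A=P\tilde S_0\tilde S_0^T=P\{W(Z-h)(Z-h)^T\}$. ∎

## Supplementary Material

### S1 Preliminaries

We use three known facts.

- **(F1)** A ReLU architecture with $w\ge2$ parameters in $L$ layers, with skip connections allowed, has pseudo-dimension $O(wL\log w)$ (Bartlett et al., 2019).
- **(F2)** A class with values in $[-U,U]$ and pseudo-dimension $D$ is covered by $\exp\{CD\log(e/\epsilon)\}$ balls of radius $\epsilon U$ in $L^2(Q)$. This holds for every probability measure $Q$ and every $\epsilon\in(0,1)$ (van der Vaart and Wellner, 1996, Theorem 2.6.7).
- **(F3)** Suppose a class bounded by $U$ satisfies this covering bound with $D\ge1$. Then, with probability at least $1-n^{-3}$, all its members satisfy
$$|(\mathbb P_n-P)\psi|\lesssim\|\psi\|\sqrt{D\log n/n}+UD\log n/n.$$
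This is Proposition 2.1 of Giné and Guillou (2001) together with Talagrand's inequality, applied on dyadic shells of $\|\psi\|$.

A network in $\mathcal N(k)$ needs at most $k$ units per layer. For $k\le n^2$, its nonzero parameters therefore form one of $\exp(Ck\log n)$ patterns. For each pattern, regard the $\phi_j$ as extra inputs connected to the output. By (F1) and (F2), every truncation of $\mathcal N(k)+V$ satisfies the covering bound with
$$D\asymp(k+J+1)\log^3n.\tag{S1}$$
The same holds if we add the span of a bounded number of further fixed functions. Put
$$\omega_k=(k+J+1)\log^5n/n,\qquad\mathcal F(k)=\{T_B(g+v):g\in\mathcal N(k),\ v\in V\}.$$

Under Assumptions 1 and 2, the truth is an interior minimizer of the risk. Hence $PZ\ell_1=0$ and $E[\ell_2\mid X]=0$ at the truth, and $P(\ell_{\beta,f}-\ell_0)\asymp\delta(\beta,f)^2$.

Expanding Assumption 2 to second order along $f_0+t1_E$, for measurable sets $E$, gives $E[R_{22}\mid X]\ge2/M$. So $h$ is bounded. Also $P(hZ^TR_{12})=P(hh^TR_{22})$, so $A$ is symmetric. Expanding along $(\beta_0+tu,\,f_0-th^Tu)$ gives $A\succeq2I/M$.

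**Lemma S1.** *Under Assumptions 1 and 2, the following holds with high probability for all $k\le n^2$, $\beta\in\mathcal B$ and $f\in\mathcal F(k)$. If $\psi$ is $\ell_{\beta,f}-\ell_0$, $\ \tilde S_{\beta,f}-\tilde S_0$ or $(f-f_0)^2$, then*
$$|(\mathbb P_n-P)\psi|\lesssim\delta(\beta,f)\sqrt{\omega_k}+\omega_k.$$
*In particular,*
$$c\,\delta(\beta,f)^2-C\omega_k\le\mathbb P_n(\ell_{\beta,f}-\ell_0)\le C\delta(\beta,f)^2+C\omega_k.\tag{S2}$$

*Proof.* Multiply the first function by $1\{|\nabla\ell_0|\le C\log n\}$. For large $C$, this changes its mean by $O(n^{-2})$, and with high probability it does not change its values on the sample.

All three functions are then bounded by $C\log n$, are $C\log n$-Lipschitz in $(\beta,f(X))$, and have $L^2$ norm $O(\delta(\beta,f))$. Apply (F3) with (S1), and take a union bound over $k$. ∎

The next lemma is deterministic. It replaces the tangent space condition.

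**Lemma S2.** *Let $r\in\mathbb R^n$ and $\mu,e\ge0$. Suppose that for all $k\le n^{3/2}$ and all $w\in\mathcal N(k)+V$ with $\|w\|_\infty\le1$,*
$$|\mathbb P_nrw|\le C\|w\|_\infty^2+e\|w\|_\infty+\mu k+n^{-2}.\tag{S3}$$
*Then every $F\in\mathcal A^\gamma$ with $\gamma>1/2$ satisfies*
$$|\mathbb P_nrF|\lesssim(1+\mathbb P_n|r|)\Big\{\sqrt{\mu\log^3n}\;K^{-\alpha(1-1/(2\gamma))}+n^{-\gamma}+n^{-1}\Big\}+e.$$
*If $V=\{0\}$, the same bound holds with $K$ replaced by $1$.*

*Proof.* Take a nonzero $w\in\mathcal N(k)+V$, and put $t=(\mu k+n^{-2})^{1/2}$. If $t\le1$, apply (S3) to $tw/\|w\|_\infty$. If $t>1$, use $|\mathbb P_nrw|\le\|w\|_\infty\mathbb P_n|r|$. In both cases,
$$|\mathbb P_nrw|\lesssim\|w\|_\infty\big\{(1+\mathbb P_n|r|)(\sqrt{\mu k}+n^{-1})+e\big\}.$$

Let $v=\sum_jF(j/K)\phi_j$, so that $\|v\|_\infty\le M$ and $\|F-v\|_\infty\le MK^{-\alpha}$. Put $N_0=\lceil K^{\alpha/\gamma}\rceil+1$ and $N_i=2^iN_0$. Let $i^*$ be the last index with $N_i\le n$. With the approximants (1), write
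$$F=v+(F_{N_0}-v)+\sum_{i<i^*}(F_{N_{i+1}}-F_{N_i})+(F-F_{N_{i^*}}).$$

The first term needs $k=0$. The second term and the terms of the sum have sup norm $O(N_i^{-\gamma})$ and need $k\le3N_i\log^3n$, with $i=0$ for the second term. The last term has sup norm $O(n^{-\gamma})$. Add the resulting bounds and use
$$\sum_iN_i^{1/2-\gamma}\lesssim N_0^{1/2-\gamma}\lesssim K^{-\alpha(1-1/(2\gamma))}.$$
If $V=\{0\}$, take $v=0$ and $N_0=2$. ∎

Since $K$ grows faster than every power of $\log n$, the expression in braces is $o(n^{-1/2})$ whenever $\mu\le\log^7n/n$.

### S2 Proof of Theorem 3.1

Write $\hat f=T_B(\hat g+\hat v)$, $\hat k=|\hat g|_0$ and $\hat\delta=\delta(\hat\beta,\hat f)$. Let $N=\lceil n^{1/(2\gamma_f+1)}\rceil$. Let $g^*\in\mathcal N(S_0)$ be the approximant (1) of $f_0$ at this $N$. Then $\|T_Bg^*-f_0\|^2\lesssim N/n$.

**Step 1: the rate.** For the penalized estimator, comparison with $g=v=0$ gives $\lambda\hat k=O_p(1)$. So $\hat k\le n^2$ with high probability. Comparison with $(\beta_0,g^*,0)$, together with (S2), gives
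$$c\hat\delta^2-C\omega_{\hat k}+\lambda\hat k\lesssim N/n+\omega_{S_0}+\lambda S_0.$$
Now $C\omega_k\le\lambda k/2+C\omega_0$ and $J=o(N)$. Therefore
$$\hat\delta^2+\omega_{\hat k}\lesssim\delta_n^2:=N\log^9n/n.$$
For the constrained estimator, the same bound follows from (S2) and $\hat k\le2S_0$. This proves (1).

**Step 2: the insertion inequality.** Let $\mu=\log^7n/n$. We claim that with high probability, for all $\beta\in\mathcal B$, $k\le n^{3/2}$ and $w\in\mathcal N(k)+V$,
$$\mathbb P_n\ell_{\beta,T_B(\hat g+\hat v+w)}\ge\mathbb P_n\ell_{\hat\beta,\hat f}-\mu k-n^{-2}.\tag{S4}$$
For the penalized estimator this is immediate, because $|\cdot|_0$ is subadditive and $\lambda\le\mu$.

For the constrained estimator, let $Q(k)$ be the infimum of $\mathbb P_n(\ell_{\beta,f}-\ell_0)$ over $\mathcal B\times\mathcal F(k)$. It suffices to show that $Q(S)-Q(S+k)\le\mu k$. The function $Q$ is nonincreasing. By (S2), $Q(S_0)\lesssim\omega_{S_0}$ and $Q(k)\ge-C\omega_k$. These bounds settle the case $k>S_0/2$.

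For $k\le S_0$, telescoping gives
$$\frac1{S_0}\sum_{S=S_0+1}^{2S_0}\{Q(S)-Q(S+k)\}\le\frac k{S_0}\{Q(S_0)-Q(3S_0)\}\lesssim\frac{k\log^5n}n.$$
Apply Markov's inequality and a union bound over the powers of two $k\le S_0$. With probability $1-O(1/\log n)$, we get $Q(S)-Q(S+k)\le\mu k/2$ for all of them. Rounding $k$ up to a power of two proves the claim.

**Step 3: the score equations.** Let $r_i$ be $\ell_2$ evaluated at the fit and the $i$th observation. By Assumption 1, $\mathbb P_n|r|=O_p(1)$, and $\max_i|r_i|\lesssim\log n$ with high probability.

Take $w$ with $\|w\|_\infty\le1$, and set $w'=T_B(\hat g+\hat v+w)-\hat f$. Then $w'$ lies between $0$ and $w$. Moreover, $w'=w$ wherever $|\hat f|\le B-1$, and elsewhere $|\hat f-f_0|\ge1$. Hence $|w'-w|\le|w|(\hat f-f_0)^2$. Since the gradient of the loss is Lipschitz,
$$\mathbb P_n(\ell_{\hat\beta,\hat f+w'}-\ell_{\hat\beta,\hat f})\le\mathbb P_nrw+e\|w\|_\infty+\tfrac M2\|w\|_\infty^2,\qquad e=\max_i|r_i|\,\|\hat f-f_0\|_n^2.$$
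Combining this with (S4) for $w$ and $-w$ gives (S3).

By Lemma S1, $e\lesssim\delta_n^2\log n$, which is $o(n^{-1/2})$ because $\gamma_f>1/2$. Lemma S2 now yields $\mathbb P_nrh=o_p(n^{-1/2})$.

The estimate $\hat\beta$ is interior with high probability. Moving each of its coordinates by $\pm1/n$ in (S4) gives $|\mathbb P_nZ\ell_1|\lesssim1/n$ at the fit. Thus
$$\mathbb P_n\tilde S_{\hat\beta,\hat f}=o_p(n^{-1/2}).$$

**Step 4: expansion.** By Assumption 1(4),
$$P\tilde S_{\beta,f}=A(\beta-\beta_0)+P\{(ZR_{12}-hR_{22})(f-f_0)\}+O(\delta(\beta,f)^2).$$
The middle term vanishes by the definition of $h$. Since $P\tilde S_0=0$, Lemma S1 gives
$$\mathbb P_n\tilde S_{\hat\beta,\hat f}=\mathbb P_n\tilde S_0+A(\hat\beta-\beta_0)+O_p(\delta_n^2).$$
This proves (2). If $V=\{0\}$, the only change is that Lemma S2 gives $\mathbb P_nrh=O_p(n^{-1/2}\log^5n)$. This proves (3). ∎

### S3 Proof of Theorem 3.2

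**Part (1).** Here $J=0$. By (S2), any fit with $1\le|g|_0\le n^2$ has objective value at least $\mathbb P_n\ell_0+(1-o(1))\lambda$, and larger networks are excluded as in Step 1 above. At $\beta=0$ and $g=0$, the objective equals $\mathbb P_n\ell_0+\lambda/12+o_p(\lambda)$. So $\hat f=0$ with high probability. Then
$$\hat\beta=PZf_0/PZ^2+O_p(n^{-1/2})=\sqrt\lambda/8+O_p(n^{-1/2}).$$

**Part (2).** For a function $y$ of $x_1$, let $D_m(y)=\inf_{f\in\mathcal D_m}\|y-f\|^2$. By Fubini's theorem, we may fix the other coordinates of a network without increasing its error. So $D_m(y)$ is the same for all $d$, and we take $d=1$ in Steps 1–3.

Fix a small $\epsilon>0$ and a small constant $c_1>0$. Set
$$I=\lceil n^{\nu/2-\epsilon}\rceil,\quad H=\lceil n^{\nu/2+2\epsilon}\rceil,\quad N=IH,\quad a=c_1N^{-s},\quad t=a/\sqrt I,\quad\kappa=c_1H^{-s}.$$
Let $\psi$ be smooth and supported in $(0,1)$, with $\int\psi^2=2$. For sign vectors $\xi\in\{\pm1\}^N$ and $\zeta\in\{\pm1\}^H$, define
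$$F_\xi(x)=a\sum_{i=1}^N\xi_i\psi(2Nx-i+1),\qquad b_\zeta(x)=\sum_{i=1}^H\zeta_i\psi\big(2H(x-\tfrac12)-i+1\big).$$
These functions are supported in $[0,\frac12]$ and $[\frac12,1]$, and $\|F_\xi\|=a$, $\|b_\zeta\|=1$.

Divide $[0,\frac12]$ into $I$ equal blocks $E_1,\dots,E_I$. Each block carries $H$ narrow bumps of $F_\xi$ with total squared norm $t^2$. This equals the squared norm of the $H$ broad bumps of $tb_\zeta$. We will show that broad bumps are as costly to fit as narrow ones. In Steps 1–3, $\xi$ and $\zeta$ are uniformly random and $m\le2n^{\nu/2}$.

**Step 1: the network cannot fit all the narrow bumps.** Let $\|\cdot\|_-$ be the $L^2$ norm on $[0,\frac12]$. For a fixed $f$, Hoeffding's inequality gives $\langle F_\xi,f\rangle\le a\|f\|_-/2$ with probability at least $1-e^{-N/8}$. On that event,
$$\|F_\xi-f\|_-^2\ge a^2-a\|f\|_-+\|f\|_-^2\ge3a^2/4.$$
By (F1) and (F2), $\mathcal D_m$ has an $a/10$-net of logarithmic size $n^{\nu+o(1)}=o(N)$. Since $(\sqrt{3/4}-1/10)^2>1/2$, a union bound gives
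$$E\inf_{f\in\mathcal D_m}\|F_\xi-f\|_-^2\ge a^2/2.\tag{S5}$$

**Step 2: an isometry that costs seven units of width.** Fix a block $E_j$, and put $x_0=\frac12-\frac1{2I}$. Define an increasing map $\varphi$ on $[0,\frac12)$ by
$$\varphi(x)=\begin{cases}x,&0\le x<\frac{j-1}{2I},\\ x+\frac1{2I},&\frac{j-1}{2I}\le x<x_0,\\ \frac12+I(x-x_0),&x_0\le x<\frac12.\end{cases}$$
Let $\varrho=\sqrt{\varphi'}\in\{1,\sqrt I\}$ on $[0,\frac12)$, and $\varrho=0$ on $[\frac12,1]$. Set $Uy=\varrho\cdot(y\circ\varphi)$, which is zero on $[\frac12,1]$. Then
$$\|Uy\|^2=\|y\|^2-\|y1_{E_j}\|^2,\qquad U(F_\xi+tb_\zeta)=F_{\xi'}.$$
Here $\xi'$ is obtained from $\xi$ by deleting the $j$th block and appending $\zeta$. In particular, $\xi'$ is again uniform.

Let $f=T_Bg\in\mathcal D_m$. We claim that $T_B(Ug)$ lies in the $L^2$ closure of $\mathcal D_{m+7}$.

To see this, replace each first-layer unit $\sigma(wx+b)$ of $g$ by $\varrho(x)\sigma(w\varphi(x)+b)$. These $m$ functions and $\varrho$ are piecewise affine, with three common breakpoints. Because $\varphi$ is strictly increasing, each of the $m$ functions has at most one further kink.

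Interpolate all of them linearly across small neighborhoods of the three breakpoints. The resulting functions are continuous and have their knots in one set of at most $m+6$ points. They are therefore affine combinations of $\sigma(x)$ and $m+6$ further units.

In each later layer, carry $\varrho\ge0$ by one extra unit, and replace every bias $b$ by $b\varrho$. By positive homogeneity of $\sigma$, the new network equals $Ug$ outside the three neighborhoods. Shrinking the neighborhoods proves the claim, since truncated outputs are bounded.

Let $y=F_\xi+tb_\zeta$. We have $T_B(Ug)=T_B(Uf)$ because $\varrho\ge1$ wherever it is nonzero. Also $|Uy|\le B$, so $|Uy-T_B(Uf)|\le|U(y-f)|$. Consequently
$$D_{m+7}(F_{\xi'})\le\|y-f\|^2-\|(y-f)1_{E_j}\|^2\qquad\text{for all }f\in\mathcal D_m.\tag{S6}$$

**Step 3: broad bumps are costly for almost every width.** Put $G(m)=E\,D_m(F_\xi)$. In (S6), let $f$ approach the infimum for $y$, take expectations, and average over $j$. By (S5), the subtracted term averages at least $a^2/(2I)=t^2/2$. Hence
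$$G(m+7)\le E\,D_m(F_\xi+tb_\zeta)-t^2/2.$$

The function $G$ is nonincreasing and takes values in $[0,a^2]$. So $G(m)-G(m+7)>t^2/4$ for at most $28I=o(n^{\nu/2})$ widths. For any other width $m$, there are signs $\xi,\zeta$ such that the function $\chi(z)=D_m(F_\xi+zb_\zeta)$ satisfies $\chi(t)-\chi(0)\ge t^2/4$.

Put $\tau=t/8$. Then some $z\in\{0,\tau,\dots,7\tau\}$ satisfies
$$\chi(z+\tau)-\chi(z)\ge2\tau^2.\tag{S7}$$
Define $f_0=F_\xi+zb_\zeta$ and $h=\kappa b_\zeta$. For small $c_1$, both lie in the unit ball of $C^s$.

**Step 4: the bias of $\hat\beta$.** By (F1), the proof of Lemma S1 applies to $\mathcal D_m$ with $\omega_k$ replaced by some $\omega=n^{\nu-1+o(1)}$. It also covers the functions $Z(f-f_0)$.

The conditions on $s$ and $\nu$ give $(s+1)\nu<1/2$, $\ \nu(6s+1)/4<1/2$ and $s\nu>1/4$. So for small enough $\epsilon$ and some $c>0$,
$$a\sqrt\omega=o(t^2),\qquad a^2\kappa^2=o(t^2),\qquad a=o(n^{-1/4-c}),$$
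$$\kappa t\asymp n^{-\nu(6s+1)/4-(3s-1/2)\epsilon}\gg n^{-1/2+c}.$$

Let $\Delta=f_0-\hat f$. The excess risk of the fit is $\mathcal E=\hat\beta^2+\|\Delta-\hat\beta h\|^2$. Compare the fit with $\beta=0$ and a nearly best approximant of $f_0$, and note that $\chi(z)\le\|f_0\|^2\le2a^2$. With high probability, this gives first $|\hat\beta|+\|\Delta\|\lesssim a$, and then $\mathcal E\le\chi(z)+Ca\sqrt\omega$. The first bound is the claimed nuisance rate. By the Cauchy–Schwarz inequality,
$$\|\Delta\|^2\le(1+\kappa^2)\mathcal E\le\chi(z)+o(\tau^2).$$

On the other hand,
$$\chi(z+\tau)\le\|\Delta+\tau b_\zeta\|^2=\|\Delta\|^2+2\tau\langle\Delta,b_\zeta\rangle+\tau^2.$$
Together with (S7), these inequalities give $\langle\Delta,b_\zeta\rangle\ge\tau/3$.

Finally, $\hat\beta$ is interior, so $\hat\beta\,\mathbb P_nZ^2=\mathbb P_nZ\varepsilon+\mathbb P_nZ\Delta+O(1/n)$. We have $PZ\Delta=\kappa\langle\Delta,b_\zeta\rangle$ and $|(\mathbb P_n-P)Z\Delta|\lesssim a\sqrt\omega=o(n^{-1/2})$. Since $Z^2\le4$, it follows that $\hat\beta\gtrsim\kappa t$ with high probability. ∎

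### S4 Proof of Theorem 4.1

For $y\in\mathbb R^n$, let $\Psi(y)=g+v$ minimize $\|y-g-v\|_n^2+\lambda|g|_0$ to within $n^{-2}$. We choose it as a measurable function of $y$ and $X_1,\dots,X_n$ alone, for example by searching an enumeration of the rational parameters.

The residual $r=y-\Psi(y)$ satisfies $2|\mathbb P_nrw|\le\|w\|_n^2+\lambda k+n^{-2}$ for all $w\in\mathcal N(k)+V$. So Lemma S2 applies with $e=0$. For $F\in\mathcal A^\gamma$, uniformly in $y$,
$$|\mathbb P_n(y-\Psi(y))F|\le(1+\|y-\Psi(y)\|_n)\,o(n^{-1/2}).\tag{S8}$$

We also need a bound on the noise. With high probability, for all $k\ge0$,
$$|\mathbb P_n\varepsilon w|\le\sqrt{\omega_k}\|w\|_n\qquad\text{for all }w\in\mathcal N(k)+V+\operatorname{span}(f_0,Z).\tag{S9}$$
To prove this, condition on the covariates and normalize $\|w\|_n=1$. Then $|w|\le\sqrt n$ on the sample. For $k\le n$, (S1) gives a $1/n$-net of these functions in $\|\cdot\|_n$, of logarithmic size $O((k+J+1)\log^4n)$. A sub-Gaussian union bound over the net and over $k$ yields (S9). For $k>n$, it follows from the Cauchy–Schwarz inequality.

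Conditioning on $X$ alone gives the same bound for $\eta$, over $\mathcal N(k)+V+\operatorname{span}(f_0,h)$.

**Part (1).** For $u=\beta-\beta_0$ and $f=g+v$, write
$$y_u=f_0+\varepsilon-Z^Tu,\qquad\mathcal O(u,f)=\|y_u-f\|_n^2+\lambda|g|_0.$$
Let $\mathcal O^*$ be the infimum of $\mathcal O$, and let $\hat u=\hat\beta-\beta_0$. Put $f_u=\Psi(y_u)$ and $r_u=y_u-f_u$. The matrix $\mathbb P_nZZ^T$ is bounded with high probability.

**Step 1: consistency.** We show that any random pair with $\mathcal O(u,f)\le\mathcal O^*+o_p(1)$ satisfies
$$|u|+\|f-f_0\|_n=o_p(1).\tag{S10}$$
Assumption 4(3) gives $\mathcal O^*\le\|\varepsilon\|_n^2+o_p(1)$. Let $w=Z^Tu+f-f_0$ and $k=|g|_0$. By (S9),
$$\mathcal O(u,f)\ge\|\varepsilon\|_n^2+\tfrac12\|w\|_n^2-2\omega_k+\lambda k.$$
Hence $\|w\|_n$ and $\omega_k$ are $o_p(1)$.

Next, $(\mathbb P_n\eta Z^T)u=\mathbb P_n\eta w-\mathbb P_n\eta(f-f_0)$. By the version of (S9) for $\eta$, the right side is $o_p(1)(1+|u|)$. Since $\mathbb P_n\eta Z^T=\Gamma+o_p(1)$, (S10) follows.

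**Step 2: the score near $\hat u$.** The objective is quadratic in $u$. So $\mathcal O(u,f)\le\mathcal O^*+\theta$ implies $|\mathbb P_nZ(y_u-f)|^2\lesssim\theta$. At $(\hat u,\hat f)$, this score is therefore $O(1/n)$. It follows that for every $u$,
$$\mathcal O(u,f_u)\le\mathcal O(u,\hat f)+n^{-2}\le\mathcal O^*+C(|u-\hat u|+1/n)^2.$$
Applying the first observation again gives
$$|\mathbb P_nZr_u|\lesssim|u-\hat u|+1/n.\tag{S11}$$

**Step 3: decoupling the fit from $\eta$.** Let $\Delta_u=f_0-h^Tu-f_u$ and $m(u)=n^{-1/2}+|u|$. Fix $\epsilon\in(0,\frac12)$, and fix a nonrandom $u$ with $|u|\le c_0$, where $c_0$ is a small constant.

Put $\xi=\varepsilon-\eta^Tu$. Then $y_u=f_0-h^Tu+\xi$, so $\Delta_u$ is a function of $(X_i,\xi_i)_{i\le n}$.

Let $\Pr'$ be the law under which $(X,\eta)$ keeps its distribution, while $\xi$ is independent of $(X,\eta)$ with density $p_\varepsilon$. Under $\Pr'$, condition on $(X_i,\xi_i)_{i\le n}$. The $\eta_i$ are then independent, centered and sub-Gaussian. So for $\kappa>0$, the event
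$$E_u=\{|\mathbb P_n\eta\Delta_u|>\epsilon m(u),\ \|\Delta_u\|_n\le\kappa\}$$
satisfies $\Pr'(E_u)\le2p\exp\{-c\epsilon^2nm(u)^2/\kappa^2\}$.

The true law has density $\prod_ip_\varepsilon(\xi_i+\eta_i^Tu)/p_\varepsilon(\xi_i)$ with respect to $\Pr'$. By Assumption 4, the second moment of this density is at most $(Ee^{M(\eta^Tu)^2})^n\le e^{Cn|u|^2}$. The Cauchy–Schwarz inequality gives
$$\Pr(E_u)\le\sqrt{2p}\,\exp\{-(c\epsilon^2/\kappa^2-C)\,nm(u)^2\}.$$

For $j\ge1$, consider the shell $\{u:|u|\le c_0,\ 2^{j-1}\le\sqrt n\,m(u)<2^j\}$. Choose in it an $\epsilon2^{j-1}/\sqrt n$-net with at most $(C/\epsilon)^p$ points. The sum of $\Pr(E_u)$ over all these nets tends to zero as $\kappa\to0$, uniformly in $n$.

By Step 1, $\hat u=o_p(1)$. So with high probability there is a net point $\bar u$ with $|\bar u-\hat u|\le\epsilon m(\bar u)$. Steps 1 and 2 give $\|\Delta_{\bar u}\|_n=o_p(1)$. Letting $n\to\infty$ and then $\kappa\to0$, we conclude that with high probability
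$$|\mathbb P_n\eta\Delta_{\bar u}|\le\epsilon m(\bar u).\tag{S12}$$

**Step 4: conclusion.** Since $r_u=\varepsilon-\eta^Tu+\Delta_u$,
$$\mathbb P_nZr_{\bar u}=\mathbb P_nhr_{\bar u}+\mathbb P_n\eta\varepsilon-(\mathbb P_n\eta\eta^T)\bar u+\mathbb P_n\eta\Delta_{\bar u}.$$
Apply (S11) to the left side, (S8) to the first term on the right, and (S12) to the last term. With high probability,
$$|\Gamma\bar u-\mathbb P_n\eta\varepsilon|\le C\epsilon m(\bar u),$$
where $C$ does not depend on $\epsilon$. For small $\epsilon$, this gives $m(\bar u)\lesssim n^{-1/2}+|\mathbb P_n\eta\varepsilon|$. Hence
$$|\Gamma\hat u-\mathbb P_n\eta\varepsilon|\lesssim\epsilon\,(n^{-1/2}+|\mathbb P_n\eta\varepsilon|).$$
Since $\epsilon$ is arbitrary, part (1) follows.

**Part (2).** The comparison of objective values in Step 1, with $(h_j,\eta_j)$ in place of $(f_0,\varepsilon)$ and no linear term, gives $\|\hat h-h\|_n=o_p(1)$. Hence $\mathbb P_n(Z-\hat h)Z^T=\Gamma+o_p(1)$.

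By (S8), $\mathbb P_n(Z-\hat h)f_0=o_p(n^{-1/2})$. The fit $\hat h$ depends only on the covariates, so conditioning on them gives $\mathbb P_n(h-\hat h)\varepsilon=o_p(n^{-1/2})$. Substitute these three estimates into
$$\{\mathbb P_n(Z-\hat h)Z^T\}(\tilde\beta-\beta_0)=\mathbb P_n(Z-\hat h)(\varepsilon+f_0).\qquad∎$$

### S5 Proof of Theorem 4.2

Set $N=\lceil n^{1/(2\gamma+1)}\rceil$ and $a=N^{-\gamma}/\log n$. Fix an integer $r>1/(2\gamma)$, and let $q=\lceil6r\log_2N\rceil+1$.

**A family of small networks.** Let $X_1=\sum_{i\le q}2b_i3^{-i}$, where $b$ is uniform on $\{0,1\}^q$. Let the other coordinates of $X$ be zero.

A greedy choice gives $N^3$ vectors $k\in\mathbb F_2^q$ of which any $2r$ are linearly independent. The corresponding characters $\chi_k=(-1)^{k\cdot b}$ are $2r$-wise independent random signs.

Split these vectors into $N$ groups of size $N^2$. Independently for each $j$, draw $k_j$ uniformly from the $j$th group, and draw a random sign $\zeta_j$. Define
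$$G=N^{-1/2}\sum_{j=1}^N\zeta_j\chi_{k_j}.$$
By Hoeffding's inequality, with high probability $|G|\le\log n$ at all $2^q$ design points. Condition this prior on that event.

The first bit is $b_1=\sigma(3x_1-1)-\sigma(3x_1-2)$. Replacing $x_1$ by $3x_1-2b_1$ and iterating extracts all the bits, with $O(q)$ layers and $O(q^2)$ parameters. Each parity is a piecewise linear function of a sum of bits and costs $O(q)$ further parameters.

After truncation at $\log n$, $aG$ is therefore a network of depth $O(\log N)$ and size $O(N\log N)$. Its sup norm is at most $N^{-\gamma}$ and its Lipschitz constant is at most $n^C$. These two bounds make it $\alpha$-Hölder with bounded constant, for a small $\alpha>0$.

In Definition 2.1, use the zero network for indices below $N$, and $aG$ itself for the others. This shows that $aG\in\mathcal A^\gamma(M,\alpha)$ for a suitable $M$.

**Two hypotheses.** Under the first hypothesis, $\beta_0=0$, $f_0=h=aG$, and $\varepsilon,\eta$ are independent standard normal variables.

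Under the second, $f_0=h=0$ and $(Y,Z)$ is independent of $X$ and centered Gaussian, with variances $1+a^2$ and covariance $a^2$. Thus $\beta_0=a^2/(1+a^2)$. Both hypotheses satisfy Assumption 4.

In both cases $Y-Z\sim N(0,2)$, independently of $(X,Y+Z)$. The variable $(Y+Z)/\sqrt2$ has conditional law $N(\sqrt2aG,1)$ under the first hypothesis and $N(0,1+2a^2)$ under the second.

Put $\rho=2a^2/(1+2a^2)$, so that $n\rho\le N$. Let $G,G'$ be independent draws from the prior. The second moment of the likelihood ratio of the mixture against the second hypothesis is
$$E_{G,G'}\{E_X\mathcal K(G,G')\}^n,$$
where $\mathcal K$ is Mehler's kernel. In terms of the Hermite polynomials $H_j$,
$$\mathcal K(g,g')=\sum_{j\ge0}\frac{\rho^jH_j(g)H_j(g')}{j!}=\frac1{\sqrt{1-\rho^2}}\exp\Big\{\frac{2\rho gg'-\rho^2(g^2+g'^2)}{2(1-\rho^2)}\Big\}.$$

For $|g|,|g'|\le\log n$, the right side is bounded on the complex disc $|\rho|\le\log^{-2}n$. By Cauchy's estimates, the terms with $j>r$ sum to $O(N^{-2\gamma(r+1)})=o(1/n)$.

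Let $\upsilon$ be the number of indices $j$ with $k_j=k_j'$. Then $c_*=E_XGG'$ satisfies $|c_*|\le\upsilon/N$. Up to order $2r$, the moments of $(G,G')$ are those of a normalized sum of $N$ independent, bounded, symmetric vectors. The cumulants of such a sum of orders $3,\dots,2r$ are $O(1/N)$. Comparison with a Gaussian pair of correlation $c_*$ gives
$$E_XH_j(G)H_j(G')/j!=c_*^j+O(1/N),\qquad2\le j\le r.$$
For $j=1$ the left side equals $c_*$. Therefore
$$E_X\mathcal K(G,G')\le1+2\rho\upsilon/N+C\rho^2/N+o(1/n),$$
and its $n$th power is at most $e^{2\upsilon+o(1)}$.

Before conditioning, $\upsilon\sim\mathrm{Bin}(N,N^{-2})$, so $Ee^{2\upsilon}\to1$. The conditioning changes this upper bound by a factor $1+o(1)$. Hence the $\chi^2$ divergence between the two hypotheses tends to zero. Their values of $\beta_0$ differ by $(1+o(1))n^{-2\gamma/(2\gamma+1)}/\log^2n$, and Le Cam's two-point inequality completes the proof. ∎
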